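\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KP}{\mathbf{KP}}
\newcommand{\KPP}{\mathbf{KP}(\mathcal P)}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\ON}{\mathbf{ON}}
\newcommand{\QX}{\mathbf{Q}(X)}
\newcommand{\No}{\mathsf{N}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\der}[2]{\vdash^{#1}_{#2}}
\newcommand{\eps}{\varepsilon_{\Omega+1}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}
\title{A short route to the provably total set functions\\ of $\KP$ and $\KPP$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cook and Rathjen proved that each set function which is $\Sigma$ definable in
Kripke-Platek set theory, $\KP$, is bounded by one of the functions
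$x\mapsto L_{\psi_\theta(e_n)}(x)$, and that these bounds are themselves
$\Sigma$ definable in $\KP$. They obtained the same result for Power
Kripke-Platek set theory, $\KPP$, with the von Neumann hierarchy in place of the
constructible one. We give a short, self-contained proof of both theorems.

The upper bound uses an infinitary calculus with one rule, whose parameters are
actual sets. No derivation is collapsed. Instead, whenever Collection fails in a
level of the hierarchy, the soundness proof moves to a lower level. The
definability of the bounds comes from a recursion equation for $\psi_\theta$ and
needs no notation system for the collapsed ordinals.
\end{abstract}

\section{Introduction}
Besides attaching an ordinal to a theory, ordinal analysis can measure the growth
of the functions which the theory proves total. The model case is Peano
Arithmetic, treated by Kreisel \cite{kreisel}. In the form given by Buchholz and
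Wainer \cite{bw}, every provably recursive function of $\PA$ is eventually
dominated by a fast growing function $F_\alpha$ with $\alpha<\varepsilon_0$, and
each such $F_\alpha$ is provably total. Cook and Rathjen \cite{cr} found the
counterpart for $\KP$. There the arguments and values are arbitrary sets, and
growth is measured by the following hierarchy.

\begin{definition}
For a set $X$, let $L_0(X)$ be the transitive closure $TC(\{X\})$, let
$L_{\beta+1}(X)$ consist of the subsets of $L_\beta(X)$ definable with parameters
over $\langle L_\beta(X),\in\rangle$, and take unions at limits.
\end{definition}

\noindent The role of $F_\alpha$ is taken by the functions
$G_n(X)=L_{\psi_\theta(e_n)}(X)$, where $\psi_\theta$ is a collapsing function
depending on the rank of $X$ and the $e_n$ converge to $\eps$. The result is
Theorem \ref{main} below, and its version for $\KPP$ is Theorem \ref{mainP}.

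The proof in \cite{cr} relativises the analysis of $\KP$ due to J\"ager
\cite{jaeger} and Buchholz \cite{bu93}. It builds a notation system and a
calculus of ramified set terms, and derives the axioms in that calculus. It then
uses cut elimination, boundedness, collapsing, a second cut elimination, and a
well ordering proof for the notations. For $\KPP$ another calculus is needed,
taken from \cite{powerKP}. Arai \cite{arai} gives a compact account of the
unrelativised argument; Aguilera, Fern\'andez and Joosten \cite{afj} extend the
relativised one to $\mathbf{KPl}$; and Jeon \cite{jeon} recasts the method in
terms of dilators. There are also analyses of $\KP$ by other means: recursion on
class-sized notations (Avigad \cite{avigad}), functional interpretation (Ferreira
\cite{ferreira}) and iterated reflection (Pakhomov \cite{pakhomov}).

Our proof rests on the following observation. A limit level $L_\beta(X)$ with
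$\beta>\omega$ satisfies every axiom of $\KP$ except Collection. If an instance
of Collection over a set $w$ fails there, then in each lower level containing the
parameters some element of $w$ has no witness at all. This is a $\Pi_1$ fact, and
all $\Pi_1$ facts about the parameters survive the move to the lower level. So a
derivation which handles only $\Pi_1$ sentences can be read directly in the
hierarchy, provided that there are enough levels to descend through. The function
$\psi_\theta$ supplies them. This argument (Theorem \ref{sound}) replaces
boundedness, collapsing and the second cut elimination. One elementary form of
cut elimination remains (Theorem \ref{cut}). Set terms are not needed, and the
same proof serves for both theories.

Several ingredients are borrowed. Actual sets as parameters, with bounded
sentences decided by their truth, are used by Arai \cite{lifting} and Freund
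\cite{freund}. Our rule for Collection has the shape of the one in \cite{arai},
and reading derivations as questions and answers follows Coquand \cite{coquand}.
The hulls $H(\Lambda)$ are what is left of Buchholz's operator control, and the
ordinals $\eta+\omega^\alpha$ come from his collapsing theorem \cite{bu93}. The
descent through levels is close in spirit to iterated reflection
\cite{pakhomov}. Describing $\psi$ by closure points is standard (see
\cite{arai}), and Lemma \ref{jump} is Gentzen's argument \cite{gentzen}. For the
unrelativised form of Corollary \ref{pitwo} see Rathjen \cite{fragments}.

Section 2 establishes the properties of $\psi_\theta$ that we need. Section 3
introduces the calculus $\QX$ and proves cut elimination and soundness, and
section 4 embeds $\KP$ into it. Section 5 defines $\psi_\theta(e_n)$ inside
$\KP$. The classifications for $\KP$ and $\KPP$ follow in sections 6 and 7. We
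work in $\mathbf{ZFC}$, and we quote only textbook facts about the Veblen
function \cite{schuette} and about $\KP$ \cite{barwise}. The conservativity
results of \cite{cr}, which require the upper bound to be formalised in weak
theories, are not treated here.

\section{A relativised collapsing function}
Fix a set $X$ and an ordinal $\theta\geq\rank(X)$. Let $\Omega$ be the least
uncountable cardinal above $\theta$, so that $\eps$ is the least
$\varepsilon$-number above $\Omega$. Put $e_0:=\Omega+1$ and
$e_{n+1}:=\omega^{e_n}$.

The Veblen function is given by $\varphi0\eta=\omega^\eta$ and, for $\xi>0$, by
letting $\varphi\xi$ enumerate the common fixed points of the $\varphi\zeta$ with
$\zeta<\xi$. Thus $\xi,\eta\leq\varphi\xi\eta$, and $\varphi\xi\eta$ is an
$\varepsilon$-number if $\xi>0$. A nonzero ordinal closed under $\varphi$ is
\emph{strongly critical}, and $\Gamma_\beta$ enumerates these ordinals. They are
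$\varepsilon$-numbers, and every other nonzero ordinal has the form $\xi+\eta$ or
$\varphi\xi\eta$ with $\xi,\eta$ smaller than itself.

\begin{definition}
As in \cite{cr}, define by recursion on $\alpha$
\begin{align*}
B(\alpha)&:=\text{the closure of }\{0,\Omega\}\cup\{\Gamma_\beta:\beta\leq\theta\}
\text{ under $+$, $\varphi$ and $\psi{\restriction}\alpha$},\\
\psi\alpha&:=\text{the least ordinal not in }B(\alpha).
\end{align*}
We write $\psi_\theta$ when $\theta$ matters. For a set $Y$ of ordinals, $H(Y)$
is the closure of $Y\cup\{0,\Omega\}$ under $+$ and $\xi\mapsto\omega^\xi$.
\end{definition}

\noindent Both $B$ and $\psi$ are weakly increasing. If $\beta<\Omega$ is
strongly critical then $H(\beta)\cap\Omega=\beta$.

\begin{lemma}\label{psi}
Let $\alpha<\eps$.
\begin{description}
\item[i)] $\psi\alpha<\Omega$, and $\psi\xi<\psi\alpha$ for all
$\xi\in B(\alpha)\cap\alpha$.
\item[ii)] $\psi\alpha$ is the least strongly critical $\beta>\Gamma_\theta$ such
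that $\psi\xi<\beta$ for all $\xi\in H(\beta)\cap\alpha$.
\item[iii)] $B(\alpha)\cap\Omega=\psi\alpha$.
\end{description}
\end{lemma}
\begin{proof}
i) The set $B(\alpha)$ has cardinality less than $\Omega$. For
$\xi\in B(\alpha)\cap\alpha$ we have $\psi\xi\leq\psi\alpha$ and
$\psi\xi\in B(\alpha)$, so the inequality is strict.

ii) and iii) The ordinal $\psi\alpha$ is not $0$ and is neither a sum nor a
$\varphi$-value of smaller ordinals, so it is strongly critical. It differs from
each $\Gamma_\beta$ with $\beta\leq\theta$, so it exceeds $\Gamma_\theta$. Since
$H(\psi\alpha)\subseteq B(\alpha)$, part i) shows that $\psi\alpha$ has the
property in ii).

Now let $\beta\leq\psi\alpha$ have that property, and put
$Y:=H(\beta)\cup\{\xi:\xi\geq\eps\}$. This class contains the generators of
$B(\alpha)$ and is closed under $+$ and $\psi{\restriction}\alpha$. To see that
it is closed under $\varphi$, let $\xi,\eta\in Y$. If both are below $\Omega$
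then $\varphi\xi\eta<\beta$. If $\xi=0$ then $\varphi\xi\eta=\omega^\eta\in Y$.
Otherwise $\varphi\xi\eta$ is an $\varepsilon$-number $\geq\Omega$, so it equals
$\Omega$ or is at least $\eps$. Hence $B(\alpha)\subseteq Y$, and
$\psi\alpha\subseteq B(\alpha)\cap\Omega\subseteq\beta\subseteq\psi\alpha$.
\end{proof}

\noindent Call $\lambda$ \emph{$\alpha$-divisible} if
$\lambda=\omega^\alpha\cdot\mu$ for some $\mu>0$. The next lemma provides the
lower levels for the descent.

\begin{lemma}\label{down}
Let $\lambda<\eps$ be $\alpha$-divisible, let $\alpha_0\in B(\lambda)\cap\alpha$
and let $\xi<\psi\lambda$. Then there is an $\alpha_0$-divisible
$\lambda'<\lambda$ with $\xi<\psi\lambda'<\psi\lambda$.
\end{lemma}
\begin{proof}
Since $\alpha>0$, $\lambda$ is a limit. Let
$U:=\bigcup\{B(\eta):\eta\in B(\lambda)\cap\lambda\}\subseteq B(\lambda)$. As the
union of a nonempty chain, $U$ contains the generators and is closed under $+$
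and $\varphi$. If $\eta\in B(\lambda)\cap\lambda$ and
$\zeta\in B(\eta)\cap\lambda$, then $\eta':=\max(\eta,\zeta)+1$ lies in
$B(\lambda)\cap\lambda$ and $\psi\zeta\in B(\eta')$. So $U$ is closed under
$\psi{\restriction}\lambda$, and $U=B(\lambda)$.

Thus $\xi\in B(\eta)\cap\Omega=\psi\eta$ for some $\eta\in B(\lambda)\cap\lambda$.
The ordinal $\lambda':=\eta+\omega^{\alpha_0}$ is $\alpha_0$-divisible and belongs
to $B(\lambda)$. It is below $\lambda$ because $\lambda$ is $\alpha$-divisible.
Lemma \ref{psi}i) gives $\xi<\psi\eta\leq\psi\lambda'<\psi\lambda$.
\end{proof}

\section{The proof theory of $\QX$}
\subsection{A formulation of $\KP$ with one logical operation}
\begin{definition}\label{formulae}
The atomic formulae are $a\in b$, where $a$ and $b$ are variables or parameters.
If $A_1,\ldots,A_k$ are formulae, $k\geq1$, and $\vec x$ is a possibly empty list
of variables, then
\[
\No\vec x\,(A_1,\ldots,A_k),\qquad\text{meaning}\qquad
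\neg\exists\vec x\,(A_1\wedge\ldots\wedge A_k),
\]
is a formula. Bound variables are renamed when necessary to avoid capture.

The \emph{bounded} formulae are generated from the atomic ones by forming
$\No(A_1,\ldots,A_k)$ and $\No x\,(x\in a,A_1,\ldots,A_k)$, with $a$ different
from $x$. Atomic formulae have \emph{degree} $0$, and so does
$\No\vec x\,(A_1,\ldots,A_k)$ if all the $A_i$ are bounded. Otherwise its degree
is one more than the largest degree of an $A_i$.
\end{definition}

\noindent Since $\No(A)$ expresses negation, every formula of set theory can be
effectively rewritten in this form, with $\Delta_0$ formulae becoming bounded.
Formulae of degree $0$ are $\Pi_1$, and they include the bounded ones.

As in \cite{cr}, $\KP$ includes Infinity and full Set Induction, and $a=b$
abbreviates $a\subseteq b\wedge b\subseteq a$. The Extensionality scheme follows
logically from its instance $a=b\wedge a\in c\to b\in c$. Up to logical
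equivalence, the axioms are therefore sentences of three kinds. Here $D$ is
bounded, $F$ is arbitrary, and $\vec u$ lists the remaining variables.
\begin{description}
\item[(A1)] Extensionality, Pair, Union, Infinity and $\Delta_0$-Separation. Each
has the form $\No\vec u\,(\No y\,(D))$, that is, $\forall\vec u\,\exists y\,D$,
possibly with vacuous quantifiers.
\item[(A2)] Set Induction: $\No\vec u\,v\,(F(v),P)$, where
\[
P:=\No x\,\big(F(x),\,\No y\,(y\in x,F(y))\big)
\]
says that $F$ has no $\in$-minimal instance. We assume that $v$ does occur in
$F(v)$, conjoining $v\subseteq v$ if necessary.
\item[(A3)] $\Delta_0$-Collection: $\No\vec u\,w\,(S,T)$, where
\[
S:=\No x\,\big(x\in w,\,\No y\,(D(x,y))\big),\qquad
T:=\No z\,\Big(\No x\,\big(x\in w,\,\No y\,(y\in z,D(x,y))\big)\Big).
\]
Thus $S$ says $(\forall x\in w)\exists y\,D$, and $T$ says
$\neg\exists z(\forall x\in w)(\exists y\in z)D$.
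\end{description}

\subsection{The infinitary system $\QX$}
Write $M_\beta:=L_\beta(X)$ and $M:=M_\Omega$. Parameters are elements of $M$,
and $\Lambda,\Theta,E$ denote finite sets of sentences, read as conjunctions. By
$M_\beta\models\Lambda$ we mean that the parameters of $\Lambda$ lie in $M_\beta$
and that its members are true there. Only the following standard properties of
the hierarchy will be used.
\begin{description}
\item[(M1)] The sets $M_\beta$ are transitive, increasing in $\beta$ and
continuous at limits. Moreover $X\in M_0$, $M_\beta\in M_{\beta+1}$, and the
elements of $M_\beta$ have rank at most $\theta+\beta$.
\item[(M2)] If $\beta>\omega$ is a limit, then bounded formulae are absolute for
$M_\beta$, and the axioms (A1) hold in $M_\beta$.
\end{description}

\begin{definition}
A \emph{counterexample} to a sentence $\No\vec x\,(A_1(\vec x),\ldots,A_k(\vec x))$
is a set $\{A_1(\vec a),\ldots,A_k(\vec a)\}$ with $\vec a$ in $M$. There are two
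kinds of \emph{question}.
\begin{description}
\item[(Q1)] Any non-atomic sentence $A$ is a question, of the same degree as $A$.
Its \emph{answers} are $\{A\}$ and the counterexamples to $A$.
\item[(Q2)] Any pair $(S,T)$ as in (A3), with parameters substituted for $\vec u$
and $w$, is a question of degree $0$. Its answers are the counterexamples to $S$
and the counterexamples to $T$.
\end{description}
A set $\Lambda$ is \emph{closed} if one of the following holds.
\begin{description}
\item[(C1)] $\Lambda$ contains a sentence and includes a counterexample to it.
\item[(C2)] $\Lambda$ contains a sentence of degree $0$ which holds in no
$M_\beta$ with $\beta>\omega$ a limit.
\end{description}
\end{definition}

\noindent The answers to a question of degree $\leq n$ consist of sentences of
degree $\leq n$. So do the counterexamples to a sentence of degree $\leq n+1$.
Let $H(\Lambda):=H(\{\rank(a):a\text{ is a parameter of }\Lambda\})$.

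\begin{definition}
The relation $\Lambda\der{\alpha}{n}$, read ``$\Lambda$ is refutable'', is defined
by recursion on $\alpha$. It holds if $\Lambda$ is closed. It also holds if there
are an ordinal $\alpha_0\in H(\Lambda)\cap\alpha$ and a question of degree
$\leq n$, all of whose parameters occur in $\Lambda$, such that
\[
\Lambda\cup E\der{\alpha_0}{n}\qquad\text{for every answer $E$.}
\]
\end{definition}

\noindent An immediate induction shows that $\Lambda\der{\alpha}{n}$ is preserved
when $\Lambda$, $\alpha$ or $n$ is increased. We use this without mention.

\subsection{Cut elimination for $\QX$}
\begin{theorem}\label{cut}
If the members of $\Lambda$ have degree $\leq n$ and $\Lambda\der{\alpha}{n+1}$,
then $\Lambda\der{\omega^\alpha}{n}$.
\end{theorem}
\begin{proof}
The theorem is the case $\Theta=\emptyset$, $\xi=0$ of the following claim.
\begin{quote}
Let the members of $\Lambda$ have degree $\leq n$. Let those of $\Theta$ have
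degree $n+1$, with all their parameters occurring in $\Lambda$. Suppose that
$\xi\in H(\Lambda)$ and that $\Lambda\cup E\der{\xi}{n}$ for each counterexample
$E$ to a member of $\Theta$. If $\Lambda\cup\Theta\der{\alpha}{n+1}$, then
$\Lambda\der{\xi+\omega^\alpha}{n}$.
\end{quote}
We prove it by induction on $\alpha$, for all $\Lambda$, $\Theta$ and $\xi$.

Suppose first that $\Lambda\cup\Theta$ is closed. Counterexamples to its members
have degree $\leq n$. So either $\Lambda$ is closed, or $\Lambda$ includes a
counterexample to a member of $\Theta$. In both cases $\Lambda\der{\xi}{n}$.

Otherwise the refutation starts with a question and an ordinal $\alpha_0<\alpha$
in $H(\Lambda\cup\Theta)=H(\Lambda)$. Put $\xi':=\xi+\omega^{\alpha_0}$, so that
$\xi'\in H(\Lambda)$. The induction hypothesis for $\Lambda\cup E$, $\Theta$ and
$\xi$ gives
\begin{equation}\label{answers}
\Lambda\cup E\der{\xi'}{n}\qquad
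\text{for every answer $E$ whose members have degree $\leq n$.}
\end{equation}

Case 1. The question has degree $\leq n$. Then (\ref{answers}) covers all
answers, and the same question yields $\Lambda\der{\xi+\omega^\alpha}{n}$.

Case 2. The question is a sentence $A$ of degree $n+1$. Then (\ref{answers})
covers all counterexamples to $A$, so $\Lambda$, $\Theta\cup\{A\}$ and $\xi'$
satisfy the assumptions of the claim. The answer $\{A\}$ gives
$\Lambda\cup\Theta\cup\{A\}\der{\alpha_0}{n+1}$. By the induction hypothesis
$\Lambda\der{\xi'+\omega^{\alpha_0}}{n}$, and
$\xi'+\omega^{\alpha_0}<\xi+\omega^\alpha$.
\end{proof}

\subsection{Soundness for $\QX$}
\begin{theorem}\label{sound}
Let the members of $\Lambda$ have degree $0$, and suppose
$\Lambda\der{\alpha}{0}$. If $\lambda<\eps$ is $\alpha$-divisible, then
$M_{\psi\lambda}\not\models\Lambda$.
\end{theorem}
\begin{proof}
We use induction on $\alpha$, for all $\Lambda$ and $\lambda$. Put
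$\beta:=\psi\lambda$ and assume $M_\beta\models\Lambda$. Then $\Lambda$ is not
closed, so the refutation starts with a question of degree $0$ and an ordinal
$\alpha_0\in H(\Lambda)\cap\alpha$. Choose $\xi<\beta$ such that $M_\xi$ contains
the parameters of $\Lambda$. Their ranks are at most $\theta+\xi<\beta$, whence
$\alpha_0\in H(\beta)\subseteq B(\lambda)$.

As $\lambda$ is also $\alpha_0$-divisible, the induction hypothesis shows that no
answer holds in $M_\beta$. A question (Q1) with parameters in $M_\beta$ always
has an answer which holds there. So the question is a pair $(S,T)$, and $T$ is
true in $M_\beta$, since none of its counterexamples is.

Lemma \ref{down} gives an $\alpha_0$-divisible $\lambda'<\lambda$ such that
$\gamma:=\psi\lambda'$ satisfies $\xi<\gamma<\beta$. Apply $T$ to
$z:=M_\gamma\in M_\beta$. We find an $a\in w$ such that $D(a,y)$ fails for all
$y\in M_\gamma$. Hence the answer
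\[
E:=\{a\in w,\ \No y\,(D(a,y))\},
\]
which is a counterexample to $S$, holds in $M_\gamma$. Also
$M_\gamma\models\Lambda$, because sentences of degree $0$ persist downwards by
(M2). But $\Lambda\cup E\der{\alpha_0}{0}$, so this contradicts the induction
hypothesis for $\lambda'$.
\end{proof}

\section{Embedding $\KP$ into $\QX$}
The numbers computed in this section do not depend on $X$ or $\theta$.

\begin{lemma}[Logic]\label{logic}
Let $\Lambda(u)$ be a finite set of parameter-free formulae with exactly one free
variable $u$. If $\Lambda(u)$ is unsatisfiable in first order logic, then we can
compute $k,n<\omega$ such that $\Lambda(a)\der{k}{n}$ for all $a\in M$.
\end{lemma}
\begin{proof}
List the parameter-free non-atomic formulae effectively as $C_0,C_1,\ldots$, each
one infinitely often. We grow a tree of finite sets of formulae from the root
$\Lambda(u)$. A node $\Theta$ of height $i$ is a leaf if it contains some
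$\No\vec x\,(A_1,\ldots,A_l)$ together with $A_1(\vec v),\ldots,A_l(\vec v)$ for
some variables $\vec v$. If it is not a leaf, write
$C_i=\No\vec x\,(A_1,\ldots,A_l)$. When all free variables of $C_i$ are free in
$\Theta$, give $\Theta$ the two successors
\[
\Theta\cup\{C_i\}\qquad\text{and}\qquad
\Theta\cup\{A_1(\vec v),\ldots,A_l(\vec v)\},
\]
where $\vec v$ are distinct new variables. Otherwise its only successor is a copy
of $\Theta$.

Suppose there is an infinite branch, with union $\Xi$. Form a structure on the
free variables of $\Xi$ by declaring $v\in v'$ true just when this formula lies
in $\Xi$. By induction, a formula $C$ in these variables is true if and only if
$C\in\Xi$. Indeed, let $C$ be non-atomic. If $C\in\Xi$, then $\Xi$ includes no
counterexample to $C$, as the branch has no leaf; so $C$ is true. If
$C\notin\Xi$, then the branch took the second successor at a stage devoted to
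$C$; so $C$ is false. Thus the structure satisfies $\Lambda(u)$, which is
impossible.

By K\"onig's lemma the tree is finite, so we can compute it. Let $k$ be its
height, and let $n$ bound the degrees of $C_0,\ldots,C_k$. Working back from the
leaves, we get $\Theta\sigma\der{k-i}{n}$ for each node $\Theta$ of height $i$
and each substitution $\sigma$ of parameters for its free variables. Leaves are
closed by (C1). At a branching node we ask $C_i\sigma$, and every answer leads to
an instance of one of the two successors. The finite ordinals needed belong to
every hull.
\end{proof}

\begin{lemma}[Axioms]\label{axioms}
If $E$ is a counterexample to an axiom of degree $\leq n$, then
$E\der{\Omega}{n}$.
\end{lemma}
\begin{proof}
For (A1), $E=\{\No y\,(D(\vec a,y))\}$ is closed by (M2) and (C2). For (A3),
$E=\{S,T\}$. We ask $(S,T)$ with $\alpha_0=0$, and each answer gives a closed set
by (C1).

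For (A2), $E=\{F(a),P\}$ with $\rank(a)<\Omega$. We show
$\{F(a),P\}\der{\rank(a)+1}{n}$ by induction on $\rank(a)$. Ask
$A:=\No y\,(y\in a,F(y))$ with $\alpha_0:=\rank(a)\in H(E)$. The answer $\{A\}$
gives a closed set, since $\{F(a),A\}$ is a counterexample to $P$. Any other
answer is $\{b\in a,F(b)\}$ for some $b$. If $b\notin a$, it is closed by (C2).
If $b\in a$, the induction hypothesis gives $\{F(b),P\}\der{\rank(a)}{n}$.
\end{proof}

\begin{theorem}\label{embed}
From a derivation in $\KP$ of $\forall x\exists z\,D(x,z)$, with $D$ bounded, we
can compute an $n$ such that $\{\No z\,(D(a,z))\}\der{e_1}{n}$ for all $a\in M$.
\end{theorem}
\begin{proof}
We may assume that $x$ occurs in $D$. The derivation gives axioms
$A_1,\ldots,A_r$ which logically imply its conclusion. Put
$\Lambda_j:=\{A_1,\ldots,A_j,\No z\,(D(a,z))\}$. By Lemma \ref{logic} we can
compute an $n$ with $\Lambda_r\der{\Omega}{n}$, and we take it to be at least the
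degree of each $A_j$. If $\Lambda_j\der{\Omega+i}{n}$ with $j>0$ and $i<\omega$,
then asking $A_j$ yields $\Lambda_{j-1}\der{\Omega+i+1}{n}$, since Lemma
\ref{axioms} deals with the counterexamples. Hence
$\Lambda_0\der{\Omega+r}{n}$, and $\Omega+r<e_1$.
\end{proof}

\begin{corollary}\label{pitwo}
With $D$ and $n$ as in Theorem \ref{embed},
$M_{\psi(e_{n+2})}\models\forall x\exists z\,D(x,z)$.
\end{corollary}
\begin{proof}
Let $a\in M_{\psi(e_{n+2})}$. The sentence $\No z\,(D(a,z))$ has degree $0$, so
$n$ applications of Theorem \ref{cut} give
$\{\No z\,(D(a,z))\}\der{e_{n+1}}{0}$. Since $e_{n+2}$ is $e_{n+1}$-divisible,
this sentence is false in $M_{\psi(e_{n+2})}$ by Theorem \ref{sound}.
\end{proof}

\section{A well ordering proof in $\KP$}
We now turn Lemma \ref{psi}ii) into a definition inside $\KP$. A \emph{$\Sigma$
operation} is given by a $\Sigma$ formula which $\KP$ proves to define a function
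on the stated domain. A \emph{$\Delta$ class} is one which, provably in $\KP$,
has both a $\Sigma$ and a $\Pi$ definition. Both may be used freely in $\Sigma$
formulae, and $\KP$ proves $\Delta$-Separation, $\Sigma$-Replacement and
$\Sigma$-recursion \cite[I.4--I.6]{barwise}.

We also use the second recursion theorem \cite[V.2.3]{barwise}: if
$\Phi(\vec x,\vec p,Y)$ is a $\Sigma$ formula in which the extra predicate $Y$
occurs only positively, then there is a $\Sigma$ formula $R(\vec x,\vec p)$ with
$\KP\vdash R(\vec x,\vec p)\leftrightarrow\Phi(\vec x,\vec p,R(\cdot,\vec p))$.

\begin{lemma}\label{rec}
Suppose that $\KP$ proves the following, possibly with an ordinal parameter.
\begin{description}
\item[i)] The $\Delta$ ordering $\prec$ of the $\Delta$ class $W$ satisfies
transfinite induction for each formula.
\item[ii)] The $\Delta$ class $C$ of ordinals is closed and unbounded.
\item[iii)] The $\Sigma$ operation $K$ assigns to $t\in W$ and $\gamma\in\ON$ a
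set $K(t,\gamma)$ of $\prec$-predecessors of $t$, which is weakly increasing in
$\gamma$ and continuous at limits.
\end{description}
Then there is a $\Sigma$ operation $h:W\to\ON$ for which $\KP$ proves
\begin{equation}\label{closure}
h(t)=\min\{\gamma\in C:\ h(s)<\gamma\text{ for all }s\in K(t,\gamma)\}.
\end{equation}
\end{lemma}
\begin{proof}
The second recursion theorem gives a $\Sigma$ formula $R(t,\beta)$ which is
provably equivalent to the following statement.
\begin{quote}
$t\in W$, $\beta\in\ON$, and there is an ordinal-valued function $g$ on
$K(t,\beta)$ such that $R(s,g(s))$ for all $s\in K(t,\beta)$, and $\beta$ is the
least $\gamma\leq\beta$ in $C$ with $g(s)<\gamma$ for all $s\in K(t,\gamma)$.
\end{quote}
Argue in $\KP$ by induction on $\prec$. Assume that each $s\prec t$ has a unique
ordinal $h(s)$ with $R(s,h(s))$. By $\Sigma$-Replacement
$h{\restriction}K(t,\beta)$ is a set, and it is the only candidate for $g$. So
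$R(t,\beta)$ says exactly that $\beta$ is the minimum in (\ref{closure}), and it
remains to find one $\gamma$ in that class. Let $\gamma_0:=0$, and let
$\gamma_{i+1}$ be the least element of $C$ above $\gamma_i$ and above all $h(s)$
with $s\in K(t,\gamma_i)$. This sequence exists by $\Sigma$-recursion. Its
supremum is as required, by ii) and iii).
\end{proof}

\begin{lemma}\label{veblen}
The functions $\varphi$ and $\theta\mapsto\Gamma_\theta$ are $\Sigma$ operations.
The strongly critical ordinals form a $\Delta$ class which is closed and
unbounded, provably in $\KP$.
\end{lemma}
\begin{proof}
The ordinal $\varphi\alpha\beta$ is the least power of $\omega$ which is closed
under $\varphi\xi$ for all $\xi<\alpha$ and exceeds $\varphi\alpha\eta$ for all
$\eta<\beta$. This is (\ref{closure}) with $C$ the class of powers of $\omega$,
with $W:=\ON\times\ON$ ordered lexicographically, and with
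\[
K((\alpha,\beta),\gamma):=(\alpha\times\gamma)\cup(\{\alpha\}\times\beta).
\]
Induction on $W$ is a nested Set Induction, so Lemma \ref{rec} applies. Being
strongly critical is now a $\Delta$ property, and it is preserved by suprema.
Iterating $\gamma\mapsto\sup\{\varphi\xi\eta+1:\xi,\eta\leq\gamma\}$ $\omega$
times leads from any ordinal to a larger strongly critical one. Finally
$\Gamma_\theta$ is given by $\Sigma$-recursion.
\end{proof}

\begin{definition}
Let $\top$ be the set $\{1\}$, which is not an ordinal. Let
$W_0(\gamma):=\gamma\cup\{\top\}$, ordered as usual with $\top$ on top. Let
$W_{n+1}(\gamma)$ be the set of finite weakly decreasing sequences from
$W_n(\gamma)$, ordered lexicographically with proper initial segments counted as
smaller. Put $W_n:=\bigcup_\gamma W_n(\gamma)$, and write $\prec$ for all these
orderings.
\end{definition}

\noindent For each fixed $n$, the class $W_n$ and its linear ordering are
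$\Delta$. The map $\gamma\mapsto W_n(\gamma)$ is a $\Sigma$ operation, increasing
and continuous at limits.

\begin{lemma}\label{jump}
For each $n$, $\KP$ proves transfinite induction along $W_n$ for every formula.
\end{lemma}
\begin{proof}
For $n=0$ use Set Induction. Assume the result for $n$, and argue in $\KP$. Call
$s\in W_{n+1}$ \emph{good} if $F(r)$ holds for all $r\prec s$. We suppose that
$F(s)$ holds whenever $s$ is good, and must show that every $s$ is good. For
$t\in W_n$ let $J(t)$ say: if $s$ is good and
$s\cat\langle t\rangle\in W_{n+1}$, then $s\cat\langle t\rangle$ is good.

Suppose that $J(t')$ holds for all $t'\prec t$, and let $s$ be good. If
$r\prec s\cat\langle t\rangle$, then either $r\prec s$ or
$r=s\cat\langle t_1,\ldots,t_k\rangle$ with $k\geq0$ and all $t_i\prec t$. In the
second case $r$ is good, by induction on $k$. In both cases $F(r)$ holds, which
proves $J(t)$. Induction along $W_n$ now gives $J(t)$ for all $t$. The empty
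sequence is good, so all sequences are good by induction on their length.
\end{proof}

\begin{theorem}\label{define}
For each $m$, the function $\theta\mapsto\psi_\theta(e_m)$ is a $\Sigma$
operation of $\KP$.
\end{theorem}
\begin{proof}
Let $C$ be the class of strongly critical ordinals above $\Gamma_\theta$, let
$W:=W_{m+1}$, and let $K(t,\gamma):=\{s\in W_{m+1}(\gamma):s\prec t\}$. Lemmas
\ref{rec}--\ref{jump} give a $\Sigma$ operation $(\theta,t)\mapsto h_\theta(t)$
satisfying (\ref{closure}). It remains to identify its values, which we do in
$V$.

By the Cantor normal form theorem, the clauses
\[
o_0(\xi):=\xi,\qquad o_0(\top):=\Omega,\qquad
o_{n+1}(\langle t_1,\ldots,t_k\rangle):=\omega^{o_n(t_1)}+\ldots+\omega^{o_n(t_k)}
\]
define order isomorphisms $o_n:W_n(\Omega)\to e_n$. Let $\gamma<\Omega$ be
strongly critical. An ordinal lies in $H(\gamma)$ if and only if all exponents of
its normal form do. (For ``only if'', use induction on the generation of
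$H(\gamma)$: the exponents of a sum are among those of the summands.) Since
$H(\gamma)\cap e_0=\gamma\cup\{\Omega\}$, induction on $n$ shows that $o_n$ maps
$W_n(\gamma)$ onto $H(\gamma)\cap e_n$.

Write $o:=o_{m+1}$. For $t\in W_{m+1}(\Omega)$ and $\gamma\in C\cap\Omega$, it
follows that $o$ maps $K(t,\gamma)$ onto $H(\gamma)\cap o(t)$. Comparing
(\ref{closure}) with Lemma \ref{psi}ii), and recalling that
$\psi_\theta(o(t))<\Omega$, we obtain $h_\theta(t)=\psi_\theta(o(t))$ by
induction on $o(t)$. Finally let $t_0:=\langle\top,0\rangle$ and
$t_{i+1}:=\langle t_i\rangle$. Then $t_m\in W_{m+1}$ is an explicit hereditarily
finite set with $o(t_m)=e_m$, so $\psi_\theta(e_m)=h_\theta(t_m)$.
\end{proof}

\section{The provably total set functions of $\KP$}
\begin{definition}
Let $G_n(X):=L_{\psi_\theta(e_n)}(X)$, where $\theta$ is the rank of
$TC(\{X\})$.\footnote{In places \cite{cr} takes $\theta=\rank(X)$. The proof
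below covers both conventions.} A set function $f$ is \emph{$\Sigma$ definable in
$\KP$} if its graph is defined in $V$ by a parameter-free $\Sigma$ formula
$A_f(x,y)$ such that $\KP\vdash\forall x\exists!y\,A_f(x,y)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 6.2]{cr}}]\label{main}
If $f$ is $\Sigma$ definable in $\KP$, then from the derivation of its totality
we can compute an $n$ such that $f(X)\in G_n(X)$ for all sets $X$. Conversely,
every $G_m$ is $\Sigma$ definable in $\KP$.
\end{theorem}
\begin{proof}
For a $\Sigma$ formula $A$, let $A^z$ be the result of restricting its unbounded
quantifiers to $z$. Then $A^z$ logically implies $A$, and $\KP$ proves
$A\to\exists z\,A^z$ ($\Sigma$-reflection, \cite[I.4.3]{barwise}). Let $D(x,z)$
be the bounded formula expressing $(\exists y\in z)A_f(x,y)^z$. We effectively
obtain a derivation of $\forall x\exists z\,D(x,z)$. Corollary \ref{pitwo} then
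yields an $n$ such that, for every $X$, some $z\in G_n(X)$ satisfies $D(X,z)$. So
there is a $y\in z$ for which $A_f(X,y)$ is true. This $y$ is $f(X)$, and it lies
in $G_n(X)$ by transitivity.

Conversely, rank, transitive closure and the passage to the set of definable
subsets are $\Sigma$ operations. So is $(X,\beta)\mapsto L_\beta(X)$, by
$\Sigma$-recursion. Composing these with the operation of Theorem \ref{define}
gives $G_m$.
\end{proof}

\section{The provably total set functions of $\KPP$}
The $\Delta_0^{\mathcal P}$ formulae are defined like the $\Delta_0$ formulae,
but with the quantifiers $\forall x\subseteq a$ and $\exists x\subseteq a$ also
counted as bounded. The $\Sigma^{\mathcal P}$ formulae are obtained from them by
$\wedge$, $\vee$, $\forall x\in a$, $\exists x\in a$, $\forall x\subseteq a$ and
$\exists x$. The theory $\KPP$ extends $\KP$ by Powerset and by Separation and
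Collection for $\Delta_0^{\mathcal P}$ formulae.

\begin{definition}
Let $V_0(X):=TC(\{X\})$ and $V_{\beta+1}(X):=\mathcal P(V_\beta(X))$, with unions
at limits. Put $G_n^{\mathcal P}(X):=V_{\psi_\theta(e_n)}(X)$, where
$\theta=\rank(X)$.
\end{definition}

\begin{theorem}[{\cite[Section 8]{cr}}]\label{mainP}
If $f$ is $\Sigma^{\mathcal P}$ definable in $\KPP$, then from the derivation of
its totality we can compute an $n$ such that $f(X)\in G_n^{\mathcal P}(X)$ for
all sets $X$. Conversely, every $G_m^{\mathcal P}$ is $\Sigma^{\mathcal P}$
definable in $\KPP$.
\end{theorem}
\begin{proof}
Put $M_\beta:=V_\beta(X)$, and in Definition \ref{formulae} also allow bounded
formulae to be formed by $\No x\,(x\subseteq a,A_1,\ldots,A_k)$. The axioms of
$\KPP$ are of the three kinds (A1)--(A3), with Powerset,
$\forall u\exists y(\forall x\subseteq u)(x\in y)$, of the first kind. Property
(M1) is clear. If $a\in M_\xi$, then every subset of $a$ lies in $M_{\xi+1}$ and
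$\mathcal P(a)\in M_{\xi+2}$; this gives (M2). Sections 3 and 4 therefore apply
word for word.

For a $\Sigma^{\mathcal P}$ formula $A$, form $A^z$ by restricting to $z$ only
those quantifiers which are not bounded in either way. Then $A^z$ is
$\Delta_0^{\mathcal P}$, implies $A$, and persists as $z$ grows. The usual
induction on $A$ shows that $\KPP$ proves $A\to\exists z\,A^z$. In the one new
case, $(\forall x\subseteq a)A_0$, apply Collection over $\mathcal P(a)$ to
$\exists z\,A_0^z$ and take the union of the resulting set. The upper bound now
follows exactly as in Theorem \ref{main}.

Conversely, given $TC(\{X\})$, it is a $\Delta_0^{\mathcal P}$ property of $g$
that $g$ is a function on $\beta+1$ obeying the recursion for $V_\xi(X)$. By
induction on $\beta$, $\KPP$ proves that there is exactly one such $g$, using
Powerset at successors and Collection and Separation at limits. Hence
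$(X,\beta)\mapsto V_\beta(X)$ is $\Sigma^{\mathcal P}$ definable in $\KPP$, and
by Theorem \ref{define} so is $G_m^{\mathcal P}$.
\end{proof}

\end{document}
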